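\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[The closure criterion for nilpotent orbits]
{A short proof of the closure criterion for nilpotent orbits of $\theta$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

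\begin{abstract}
De Graaf, Vinberg, and Yakimova reduced the closure ordering of the nilpotent orbits of a
$\theta$-group to finitely many checks indexed by a Weyl group. We derive their criterion, and the
tests that turn it into an algorithm, from $\ssl_2$-theory and the Bruhat decomposition. Neither the
Hesselink stratification nor any description of an orbit closure is used.
\end{abstract}
\maketitle

\section{Introduction}

Once the orbits of an algebraic group have been listed, the next question is which of them
degenerate to which. The $\theta$-groups of Vinberg \cite{V1}, \cite{V2} form a large class of
linear groups where, for nilpotent orbits, this question has a practical answer.

Let $G$ be a connected semisimple complex algebraic group and $\g=\bigoplus\g_i$ a grading of its
Lie algebra by $\Z$ or $\Z/m\Z$. The connected subgroup $G_0$ with Lie algebra $\g_0$ is reductive,
and its action on $V=\g_1$ is known as a {\it $\theta$-representation}. Fix a Cartan subalgebra
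$\h_0\subset\g_0$ with Weyl group $W_0$. Every nilpotent $G_0$-orbit in $V$ contains an element $e$
belonging to an $\ssl_2$-triple $(h,e,f)$ with $h\in\h_0$ and $f\in\g_{-1}$, see \cite{V2}. One calls
$h$ a {\it (Dynkin) characteristic} of $e$. We write $V_k(h)$ for the $k$-eigenspace of $h$ in $V$;
the symbols $V_{\ge k}(h)$, $V_{<k}(h)$, and so on denote the corresponding sums of eigenspaces.

Let $\Oo$, $\Oo'$ be nilpotent orbits with characteristics $h,h'\in\h_0$. The main result of de Graaf,
Vinberg, and Yakimova \cite[Proposition~3.1]{GVY} says that $\Oo'\subset\overline{\Oo}$ exactly when
$\Oo'$ meets one of the subspaces
$$U(w)=V_2(h')\cap V_{\ge2}(wh),\qquad w\in W_0,$$
and that $\Oo'\cap U(w)$ is then dense in $U(w)$. Their proof imports two theorems on the Hesselink
stratification of the null cone, namely the description of optimal characteristics by semistability
\cite[Theorem~5.4]{PV} and the formula
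\begin{equation}\label{eq:closure}
\overline{\Oo}=G_0V_{\ge2}(h)
\end{equation}
from \cite[Theorem~5.6]{PV}. To apply them one must also know that Dynkin characteristics are
optimal. The Bruhat decomposition is then applied to the right-hand side of \eqref{eq:closure}.
Later versions for Hesselink strata, due to de Graaf \cite[Section~5.2]{dG} and to Premet and Thomas
\cite[Section~3.1]{PT}, also pass through \eqref{eq:closure}. For the trivial grading the same subspaces
occur in the study of the fibres of $G\times^BI\to\g$, where $I\subset\g$ is stable under a Borel
subgroup $B$, see \cite{DLP} and \cite[Section~3.3]{PS}.

In this note we show that there is no need to describe $\overline{\Oo}$ at all. If
$e'\in\Oo'$ has characteristic $h'$, then the affine space $e'+V_{<2}(h')$ is transversal to $\Oo'$
at $e'$. So if $e'\in\overline{\Oo}$, this space contains a point of the orbit $\Oo$ {\it itself}.
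The Bruhat decomposition, taken with the parabolic subgroup opposite to the one in \cite{GVY}, moves
that point into some $V_{\ge2}(wh)$, and its leading term is the required element of $U(w)$. This is
the whole argument (Theorem~\ref{main}), and \eqref{eq:closure} becomes a corollary.

The other results behind the algorithm of \cite{GVY} shorten as well. The theorem on reduced
$\theta$-groups \cite[Theorem~2.9]{GVY} amounts to computing one orthogonal complement
(Section~\ref{reduced}). The tests for $\Oo'\cap U(w)=\varnothing$ are proved in
Section~\ref{dense}, and the correctness of the algorithm in Section~\ref{algo}. No result of
\cite{GVY} or \cite{PV} is assumed. The statements are those of \cite{GVY} and the individual tools
are classical; their origins are indicated in the remarks after the proofs. Section~\ref{further}
compares the old and new arguments.

\section{Preliminaries}\label{prelim}

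All topological terms refer to the Zariski topology. A {\it homogeneous triple} $(h,e,f)$ consists of
$h\in\g_0$, $e\in\g_1$, $f\in\g_{-1}$ with $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$. The zero triple is
allowed. An element of $W_0$ and a representative of it in $G_0$ are denoted by the same letter.

Suppose that $h\in\h_0$ has integral eigenvalues on $\g$. Let $\z(h)$ be its centraliser in $\g_0$,
and $\p(h)$ the sum of its eigenspaces in $\g_0$ with eigenvalues $\ge0$. The corresponding connected
subgroups are $Z(h)$ and $P(h)$. The group $P(h)$ is parabolic with Levi factor $Z(h)$. It preserves
each $V_{\ge k}(h)$, and its unipotent radical acts trivially on $V_{\ge k}(h)/V_{>k}(h)$.

We rely on three textbook facts.

\begin{enumerate}
\item[(F1)] Let $(h,e,f)$ be a homogeneous triple and $E_j$ the $j$-eigenspace of $h$ in $\g$. By
$\ssl_2$-theory, $\g=\bigoplus_{j\in\Z}E_j$ and $(\ad e)^j\colon E_{-j}\to E_j$ is bijective for
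$j>0$. In particular $[E_{j-2},e]=E_j$ for $j>0$. Taking components in $\g_1$ gives
\begin{equation}\label{eq:sl2}
[\z(h),e]=V_2(h),\qquad [\p(h),e]=V_{\ge2}(h).
\end{equation}
\item[(F2)] If $Q,P\subset G_0$ are parabolic subgroups whose Lie algebras contain $\h_0$, then
$G_0=\bigcup_{w\in W_0}QwP$. This is the Bruhat decomposition \cite[14.12]{B}.
\item[(F3)] An orbit of an algebraic group is open in its closure \cite[1.8]{B}. If a morphism
$\varphi$ of smooth varieties has surjective differential at $a$, then its image contains a
neighbourhood of $\varphi(a)$ \cite[Chapter~III, Proposition~10.4 and Exercise~9.1]{H}.
\end{enumerate}

\subsection{Reduced $\theta$-groups}\label{reduced}

This subsection is not needed for Theorem~\ref{main}. Here $G$ may be any reductive group, and
$(\,\,,\,)$ is an invariant symmetric bilinear form on $\g$.

\begin{lem}\label{perp}
Let $\fl_{-1},\fl_0,\fl_1\subset\g$ be subspaces with $[\fl_0,\fl_1]\subset\fl_1$ and
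$[\fl_1,\fl_{-1}]\subset\fl_0$, such that the form pairs $\fl_i$ and $\fl_{-i}$ non-degenerately for
$i=0,1$. Let $0\ne h\in\fl_0$ and let $\tilde\fl_0$ be the orthogonal complement of $h$ in $\fl_0$.
Then for $x\in\fl_1$,
$$h\in[x,\fl_{-1}]\iff[\tilde\fl_0,x]\ne[\fl_0,x].$$
\end{lem}
\begin{proof}
Since $(\xi,[x,y])=([\xi,x],y)$, the orthogonal complement of $[x,\fl_{-1}]$ in $\fl_0$ is the kernel
of the map $\fl_0\to\fl_1$, $\xi\mapsto[\xi,x]$. So $h\in[x,\fl_{-1}]$ if and only if the hyperplane
$\tilde\fl_0$ contains this kernel, that is, if and only if it has a smaller image than $\fl_0$.
\end{proof}

Now let $\g=\bigoplus_{i\in\Z}\g_i$ be the eigenspace decomposition of a non-zero $h\in[\g,\g]$, and
let $(\,\,,\,)$ be the trace form of a faithful representation of $G$. This form is non-degenerate, so
it pairs $\g_i$ and $\g_{-i}$ non-degenerately. The {\it reduced $\theta$-group} is the connected
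algebraic subgroup $\tilde G_0\subset G_0$ whose Lie algebra $\tilde\g_0$ is the orthogonal complement
of $h$ in $\g_0$. It is normal in $G_0$, because $h$ is central in $\g_0$.

\begin{thm}\label{thm:reduced}
An element $x\in\g_1$ has $2h$ as a Dynkin characteristic if and only if $\tilde G_0x\ne G_0x$.
\end{thm}
\begin{proof}
For $y\in\g_{-1}$, the triple $(2h,x,y)$ is homogeneous as soon as $[x,y]=2h$. By Lemma~\ref{perp},
such a $y$ exists if and only if $\dim\tilde G_0x<\dim G_0x$. If instead the dimensions agree, then
the $\tilde G_0$-orbits in $G_0x$, which are translates of one another, are all open. As $G_0x$ is
irreducible, there is then only one of them.
\end{proof}

\begin{rem}
This is \cite[Theorem~2.9]{GVY}; the case of simple $\g$ and irreducible $\g_1$ is due to Kac
\cite[Proposition~3.2]{K}. The orthogonality used in Lemma~\ref{perp} is familiar from the proof of the
Jacobson--Morozov theorem. A criterion of the same kind for the existence of an $\ssl_2$-triple was
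given by Rubenthaler \cite[Theorem~4.2.3]{Ru}.
\end{rem}

\section{The criterion for inclusion}\label{criterion}

We return to the setting of the Introduction. From now on $(h,e,f)$ and $(h',e',f')$ are homogeneous
triples with $h,h'\in\h_0$, and $\Oo=G_0e$, $\Oo'=G_0e'$.

\begin{thm}\label{main}
The orbit $\Oo'$ lies in $\overline{\Oo}$ if and only if it meets
$U(w)=V_2(h')\cap V_{\ge2}(wh)$ for some $w\in W_0$. For every $w$, the set $\Oo'\cap U(w)$ is open in
$U(w)$, and hence dense whenever it is non-empty.
\end{thm}
\begin{proof}
By \eqref{eq:sl2} and (F3), the orbit $P(h)e$ is dense in $V_{\ge2}(h)$. The same holds for the other
triple, so
\begin{equation}\label{eq:incl}
V_{\ge2}(h)\subset\overline{\Oo},\qquad V_{\ge2}(h')\subset\overline{\Oo'}.
\end{equation}
The first inclusion gives $U(w)\subset wV_{\ge2}(h)\subset\overline{\Oo}$, which proves the ``if''
part. The second gives $U(w)\subset\overline{\Oo'}$, which proves the last assertion, since $\Oo'$ is
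open in its closure.

Suppose now that $e'\in\overline{\Oo}$. Consider the map
$$G_0\times V_{<2}(h')\to V,\qquad (g,y)\mapsto g(e'+y).$$
Its differential at $(1,0)$ has image $[\g_0,e']+V_{<2}(h')$, which is all of $V$ by \eqref{eq:sl2}.
The image of the map therefore contains a neighbourhood of $e'$, and so meets $\Oo$. Thus
$ge\in e'+V_{<2}(h')$ for some $g\in G_0$.

By (F2), $g=qwp$ with $q\in P(-h')$, $w\in W_0$, $p\in P(h)$. The set $Z(h')e'+V_{<2}(h')$ is stable
under $P(-h')$, and $V_{\ge2}(h)$ is stable under $P(h)$. Hence
\begin{equation}\label{eq:x}
x:=q^{-1}ge=wpe\ \in\ \bigl(Z(h')e'+V_{<2}(h')\bigr)\cap V_{\ge2}(wh).
\end{equation}
The component of $x$ in $V_2(h')$ belongs to $Z(h')e'\subset\Oo'$. It also belongs to $V_{\ge2}(wh)$,
because $h'$ commutes with $wh$ and so preserves this space. It is therefore a point of
$\Oo'\cap U(w)$.
\end{proof}

\begin{cor}
We have $\overline{\Oo}=G_0V_{\ge2}(h)$.
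\end{cor}
\begin{proof}
One inclusion follows from \eqref{eq:incl}. Conversely, each orbit in $\overline{\Oo}$ is nilpotent,
so it meets some $wV_{\ge2}(h)$ by Theorem~\ref{main}.
\end{proof}

\begin{rem}
The idea of using a Bruhat decomposition and then passing to a homogeneous component is taken from
\cite{GVY}. The density of $P(h)e$ goes back to Kostant \cite{Ko}. The transversality is that of the
Slodowy slice \cite[7.4]{S}, although neither the slice itself nor its contracting action is needed.
What we add is the observation that transversality and the {\it opposite} parabolic $P(-h')$ together
make \eqref{eq:closure} unnecessary.
\end{rem}

\section{The dense orbit and its complement}\label{dense}

To use Theorem~\ref{main} one has to recognise the points of $\Oo'$ in $V_2(h')$. Assume that
$e'\ne0$. Let $\kappa$ be the Killing form of $\g$ and $\tilde\z(h')$ the orthogonal complement of
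$h'$ in $\z(h')$.

\begin{prop}\label{member}
For $u\in V_2(h')$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $u\in\Oo'$;
\item[(ii)] $[\z(h'),u]=V_2(h')$;
\item[(iii)] $u\in Z(h')e'$;
\item[(iv)] $(h',u,y)$ is a homogeneous triple for some $y\in\g_{-1}$;
\item[(v)] $[\tilde\z(h'),u]\ne[\z(h'),u]$.
\end{enumerate}
\end{prop}
\begin{proof}
If $u\in\Oo'$, then the tangent space to $\overline{\Oo'}$ at $u$ is $[\g_0,u]$. It contains $V_2(h')$
by \eqref{eq:incl}, and comparing eigenvalues of $h'$ gives (ii). If (ii) holds, then $Z(h')u$ and
$Z(h')e'$ are both open in $V_2(h')$, whence (iii). Clearly (iii) implies (i) and (iv), and (iv)
implies (ii) by \eqref{eq:sl2}. Finally, the equivalence of (iv) and (v) is Lemma~\ref{perp} for the
form $\kappa$ and the spaces $\fl_i=\{\xi\in\g_i\mid[h',\xi]=2i\xi\}$.
\end{proof}

For a subspace $U\subset V_2(h')$, let $r(U)$ and $\tilde r(U)$ be the maximal dimensions of
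$[\z(h'),u]$ and $[\tilde\z(h'),u]$ for $u\in U$. These are the ranks, over $\C(U)$, of two matrices
whose entries are linear forms on $U$.

\begin{cor}\label{ranks}
We have $\ U\cap\Oo'\ne\varnothing\iff r(U)=\dim V_2(h')\iff r(U)\ne\tilde r(U)$.
\end{cor}
\begin{proof}
Both maxima are attained on a dense open subset $U^\circ\subset U$. By (ii), $U\cap\Oo'$ is open in
$U$, so it is non-empty exactly when it meets $U^\circ$. Now apply (ii) and (v) to the points of
$U^\circ$.
\end{proof}

\begin{prop}\label{ineq}
If $U(w)$ meets $\Oo'$, then $\kappa(h',wh)\ge\kappa(h',h')$.
\end{prop}
\begin{proof}
Take $u\in U(w)\cap\Oo'$, put $t=wh-h'$, and let $E_j$ be the $j$-eigenspace of $h'$ in $\g$. For
$j>0$ the map $(\ad u)^j\colon E_{-j}\to E_j$ is bijective, by Proposition~\ref{member}(iv) and (F1).
It does not lower eigenvalues of $t$, since $u\in V_{\ge0}(t)$. Write it in bases of
$t$-eigenvectors. A non-zero term of its determinant matches the eigenvalues of $t$ on $E_{-j}$
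bijectively with eigenvalues on $E_j$ that are at least as large. Therefore
\[
\kappa(h',t)=\sum_{j>0}j\bigl(\tr(\ad t|_{E_j})-\tr(\ad t|_{E_{-j}})\bigr)\ge0.\qedhere
\]
\end{proof}

\begin{rem}
Proposition~\ref{member} and Corollary~\ref{ranks} take the place of Lemmas~2.5, 2.6 and
Propositions~3.3, 5.1 of \cite{GVY}. The step from (i) to (iii) is Richardson's tangent space argument
\cite{Ri}. Proposition~\ref{ineq} is \cite[Proposition~3.2]{GVY}, where it is deduced from
\cite[Theorem~5.4]{PV}. The determinants used in its proof are well-known semi-invariants of $Z(h')$.
\end{rem}

\section{The algorithm}\label{algo}

We can now justify the procedure of \cite[Section~6]{GVY}.

\begin{alg}[de Graaf, Vinberg, Yakimova]\label{A}
The input is a pair of non-zero homogeneous triples as above, with $h$ and $h'$ dominant for a fixed
basis of the root system of $\g_0$.
\begin{enumerate}
\item Answer {\sc false} if $\kappa(h',h)<\kappa(h',h')$.
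\item Run through those $wh\in W_0h$ with $\kappa(h',wh)\ge\kappa(h',h')$. For each of them put
$U=U(w)$, choose any $u\in U$, and proceed as follows.
\begin{enumerate}
\item Answer {\sc true} if the linear system $[h',y]=-2y$, $[u,y]=h'$ has a solution $y\in\g_{-1}$.
\item Pass to the next $wh$ if $[\mathfrak n,u]=U$, where
$\mathfrak n=\{\xi\in\g_0\mid[\xi,U]\subset U\}$.
\item Answer {\sc true} if $r(U)=\dim V_2(h')$ or, equivalently, $r(U)\ne\tilde r(U)$.
\end{enumerate}
\item Answer {\sc false} if no answer has been given so far.
\end{enumerate}
\end{alg}

\begin{prop}
Whatever points $u$ are chosen, Algorithm~\ref{A} stops, and it answers {\sc true} if and only if
$\Oo'\subset\overline{\Oo}$.
\end{prop}
\begin{proof}
The set $W_0h$ is finite. By Theorem~\ref{main}, it suffices to show that the algorithm detects whether
some $U(w)$ meets $\Oo'$. Since $h$ is dominant, $h-wh$ is a non-negative combination of simple
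coroots. Since $h'$ is dominant too, $\kappa(h',wh)\le\kappa(h',h)$. So by Proposition~\ref{ineq}, the
inequalities in steps (1) and (2) discard only subspaces disjoint from $\Oo'$.

Step (a) tests whether $u\in\Oo'$, by Proposition~\ref{member}. Suppose that $u\notin\Oo'$ and
$[\mathfrak n,u]=U$. Then the orbit of $u$ under the normaliser of $U$ in $G_0$ is dense in $U$ and
misses the open set $U\cap\Oo'$. That set is thus empty, which justifies step (b). In the remaining
case, step (c) decides whether $U$ meets $\Oo'$ by Corollary~\ref{ranks}.
\end{proof}

\section{Further remarks}\label{further}

\subsection{Comparison with the earlier proofs}
The Hesselink theory can also be removed from the argument of \cite{GVY} by proving
\eqref{eq:closure} directly. For this one combines the density of $P(h)e$ in $V_{\ge2}(h)$ with the
projectivity of $G_0/P(h)$, which shows that $G_0V_{\ge2}(h)$ is closed; compare
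\cite[Section~3.1]{PT}. That route still needs \eqref{eq:sl2} and the Bruhat decomposition, and it
needs the properness argument in addition. In Section~\ref{criterion} the equality \eqref{eq:sl2}
serves both implications: at $e$ it gives sufficiency, and at $e'$ it gives necessity.

The proof of Theorem~\ref{thm:reduced} in \cite{GVY} uses the graded Jacobson--Morozov theorem,
$\ssl_2$-theory, and the positivity of the trace form on rational semisimple elements. It is then
transferred to $V_2(h')$ by means of an auxiliary $\Z$-graded reductive subalgebra. Lemma~\ref{perp}
replaces all of these steps.

\subsection{A second condition on $w$}
The proof of Theorem~\ref{main} yields a little more than was stated, because the point $x$ in
\eqref{eq:x} lies in $\Oo$ and not merely in its closure. As $x=wpe$, its component in $V_2(wh)$
belongs to $wZ(h)e\subset\Oo$. As $x$ lies in the $wh$-stable space $V_{\le2}(h')$, so does this
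component. Hence, if $\Oo'\subset\overline{\Oo}$, there is a single $w\in W_0$ for which both
$$\Oo'\cap V_2(h')\cap V_{\ge2}(wh)\ne\varnothing\qquad\text{and}\qquad
\Oo\cap V_2(wh)\cap V_{\le2}(h')\ne\varnothing.$$

\end{document}
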